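\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Involutions and double cosets in groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Borovik, Burdges and Cherlin that a
connected group of finite Morley rank with a finite Sylow $2$-subgroup has no
involutions. The proof applies the pigeonhole principle to a polar
decomposition, read modulo double cosets. It computes no ranks, and it works
for all $\omega$-stable groups.
\end{abstract}

\maketitle

\section{Introduction}

Morley rank equips the definable subsets of a group with a dimension. The
Algebraicity Conjecture of Cherlin and Zilber predicts that an infinite simple
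group for which this dimension is finite is an algebraic group over an
algebraically closed field. Much of the progress on the conjecture has come from
the study of involutions, and is organized by the shape of the Sylow
$2$-subgroups \cite{ABC}. When these are finite, the group is said to be of
\emph{degenerate type}. The basic result on that case is due to Borovik, Burdges
and Cherlin \cite[Theorem 1]{BBC}.

\begin{theorem}\label{main}
A connected group of finite Morley rank with a finite Sylow $2$-subgroup has no
involutions.
\end{theorem}

Our purpose is to give a simpler proof, which occupies \S\S2--5. Since it makes
no use of the additivity or definability of rank, it also yields the following
extension, for which we know no earlier reference.

\begin{theorem}\label{stable}
A connected $\omega$-stable group with a finite Sylow $2$-subgroup has no
involutions.
\end{theorem}

The proof in \cite{BBC} begins by reducing to a simple group. A rank computation
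then shows that, for each nontrivial $2$-element $a$, the conjugates of
$aC^\circ(a)$ cover a generic set. From this it follows that the Sylow
$2$-subgroups are elementary abelian. The argument then divides according to
whether the definable hull of the product of two generic involutions contains an
involution. If it does not, a covariant map from black box group theory is used.
If it does, a fusion lemma is played against the symmetry of the type of a
generic pair.

We need neither the reduction to a simple group, nor the covering argument, nor
the structure of the Sylow subgroup, nor this division into cases. Suppose that
$t$ is an involution and that $H=C^\circ(t)$ has no involutions. We construct a
definable map $\varphi:G\to G$ which commutes with left multiplication by $t$,
and whose image meets only finitely many double cosets $HxH$. By connectedness,
$t$ fixes one of these double cosets. But then $t$ lies in a conjugate of $H$,
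which is absurd.

Several ingredients are borrowed. The map $\varphi$ extends the partial map
$\zeta_1$ of \cite[\S5]{BBC}, which comes from Bray's algorithm \cite{Br} and
related work of Borovik; see \cite{Bo} for the history. The calculation in
Lemma~\ref{polar} is the usual one for dihedral groups. Deloro and Jaligot
\cite{DJ} use it in nearly this form for groups whose Sylow $2$-subgroup is a
central $2$-torus, and they also discuss the relation of $\zeta_1$ to the polar
decomposition. The use of $Z(C(a))$ in Lemma~\ref{roots} and the treatment of
central $2$-elements in Lemma~\ref{minimal} are adapted from
\cite[\S\S2--3]{BBC}, and are proved here in full. The new step is to take double
cosets of $H$ as the values of the map.

We write $a^g=g^{-1}ag$ and $[a,g]=a^{-1}a^g$. A Sylow $2$-subgroup is a maximal
$2$-subgroup, and a definable subset of $G$ is \emph{generic} if it has the same
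rank as $G$. The proof of Theorem~\ref{main} assumes only the following.

\begin{fact}\label{facts}
Let $G$ be a group of finite Morley rank.
\begin{enumerate}
\item $G$ has the descending chain condition on definable subgroups. In
particular, each definable subgroup $K$ has a smallest definable subgroup
$K^\circ$ of finite index, which is connected and normal in $K$
\cite[Chapter 5]{BN}.
\item If $G$ is connected, then any two generic subsets meet
\cite[Theorem 5.12]{BN}.
\item The Sylow $2$-subgroups of $G$ are conjugate \cite{BP}.
\end{enumerate}
\end{fact}

The case of (3) that we use is reproved in \S6, where we obtain
Theorem~\ref{stable}. For completeness, \S7 derives the sharper statement about
centralizers given in \cite[Theorem 2]{BBC}.

\section{Extracting roots}

In this section $G$ is a group of finite Morley rank. The first lemma is
standard.

\begin{lemma}\label{bijective}
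If $H\le G$ is definable and has no involutions, then squaring is a bijection of
$H$.
\end{lemma}

\begin{proof}
If $H$ is abelian, squaring is an injective endomorphism. The images of its
iterates stabilize by the chain condition, so it is surjective. In general,
$h\in H$ therefore has a square root $r$ in $Z(C_H(h))$. Any square root $u$ of
$h$ in $H$ centralizes $h$, and hence $r$. So $(ur^{-1})^2=1$ and $u=r$.
\end{proof}

\begin{lemma}\label{extract}
Let $H\le G$ be definable and without involutions, let $t$ be a $2$-element
centralizing $H$, and let $h\in H$. Then every definable subgroup $K$ containing
$th$ contains $t$.
\end{lemma}

\begin{proof}
Let $n$ be the order of $t$, so that $h^n=(th)^n\in H\cap K$. By
Lemma~\ref{bijective} this element has an $n$th root in $H\cap K$, while its only
$n$th root in $H$ is $h$. Thus $h\in K$, and so $t\in K$.
\end{proof}

In the presence of involutions we can still take square roots up to a
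$2$-element.

\begin{lemma}\label{roots}
Suppose that the $2$-elements of $G$ have bounded order. Then there are definable
functions $s,r:G\to G$ such that for every $a\in G$:
\begin{enumerate}
\item $a=s(a)r(a)^2$, and $s(a)$ is a $2$-element commuting with $r(a)$;
\item any element inverting $a$ inverts both $s(a)$ and $r(a)$;
\item $s(za)=zs(a)$ for every central $2$-element $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be the largest order of a $2$-element of $G$. Consider the definable
abelian groups
\[
A=Z(C(a)),\qquad A_0=\{b\in A:b^q=1\},\qquad B=\{b^q:b\in A\}.
\]
By the choice of $q$, the group $B$ has no involutions. So $A_0\cap B=1$, and
squaring is a bijection of $B$. It follows that every element of $A$ has the same
$q$th power as some element of $B$, whence $A=A_0\times B$. Therefore $a=sr^2$
for a unique pair $(s,r)\in A_0\times B$. This is a first order condition on
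$(a,s,r)$, and it defines functions satisfying (1).

If $y$ inverts $a$, then it normalizes $C(a)$, and hence $A_0$ and $B$. As
$s^y(r^y)^2=a^{-1}=s^{-1}(r^{-1})^2$, uniqueness gives (2). In (3) we have
$C(za)=C(a)$ and $z\in A_0$, so uniqueness applies again.
\end{proof}

\section{Minimization}

We will use connectedness in the following form.

\begin{lemma}\label{pigeon}
Let $G$ be a connected group of finite Morley rank, and let $f$ be a map from $G$
to a finite set, with definable fibers. Then for each $t\in G$ there is $g\in G$
with $f(tg)=f(g)$.
\end{lemma}

\begin{proof}
Some fiber $U$ is generic. So is $t^{-1}U$, and we take $g\in U\cap t^{-1}U$.
\end{proof}

\begin{lemma}\label{minimal}
If Theorem~\ref{main} fails, then there is a connected group $G$ of finite Morley
rank with a subgroup $S$ and an element $t$ satisfying the following.
\[
\parbox{0.8\textwidth}{$S$ is a finite $2$-subgroup into which every finite
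$2$-subgroup of $G$ can be conjugated; $t$ is a nontrivial $2$-element with
$t^2\in Z(G)$; and $H=C^\circ(t)$ has no involutions.}
\tag{$\dagger$}
\]
\end{lemma}

\begin{proof}
Let $G$ be a counterexample. By Fact~\ref{facts}(3) all its $2$-subgroups are
finite, so any definable connected subgroup containing an involution is again a
counterexample. By the chain condition we may assume that no proper definable
connected subgroup of $G$ contains an involution. Let $S$ be a Sylow
$2$-subgroup. The condition on $S$ holds by Fact~\ref{facts}(3), and in
particular Lemma~\ref{roots} applies to $G$.

Suppose that all $2$-elements are central. Then they all lie in $S$, so the
function $s$ has finite image. But for an involution $z$ we have
$s(zg)=zs(g)\ne s(g)$ for all $g$, contrary to Lemma~\ref{pigeon}.

So we may take $t$ to be a noncentral $2$-element of least order. Then $t^2$ is
central, and $C^\circ(t)$ has no involutions because it is a proper subgroup.
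\end{proof}

\section{Double cosets}

In this section we assume $(\dagger)$. With $r$ as in Lemma~\ref{roots}, consider
the definable map
\[
\varphi:G\to G,\qquad \varphi(g)=g\cdot r([t,g])^{-1}.
\]

\begin{lemma}\label{polar}
For every $g\in G$ we have $\varphi(tg)=t\varphi(g)$, and
$\gen{t,t^{\varphi(g)}}$ is a finite $2$-group.
\end{lemma}

\begin{proof}
The first claim holds because $[t,tg]=[t,g]$.

Put $u=t^g$ and $a=[t,g]=t^{-1}u$. As $t^2$ is central we have $u^2=t^2$, so
\[
a^t=t^{-2}ut=u^{-1}t=a^{-1}.
\]
Thus $t$ inverts $s=s(a)$ and $r=r(a)$. Since $u=tsr^2$, we get
\[
t^{\varphi(g)}=rur^{-1}=rtsr=tr^{-1}sr=ts.
\]
So the group in question is $\gen{t,s}=\gen{t}\gen{s}$, a finite $2$-group.
\end{proof}

\begin{lemma}\label{finite}
The image of $\varphi$ meets only finitely many double cosets $HxH$.
\end{lemma}

\begin{proof}
As $S$ is finite, the set $Y=\{y\in G:t^y\in S\}$ is a finite union of cosets of
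$C(t)$. Hence $Y=Hy_1\cup\dots\cup Hy_m$ for some $y_1,\dots,y_m$. If
$x=\varphi(g)$, then by Lemma~\ref{polar} some $y$ conjugates $\gen{t,t^x}$ into
$S$. Both $y$ and $xy$ then lie in $Y$, so $x=(xy)y^{-1}$ lies in one of the
double cosets $Hy_ky_l^{-1}H$.
\end{proof}

\section{Proof of Theorem 1}

Suppose the theorem fails, and take $G$, $t$ and $H$ as in Lemma~\ref{minimal}.
By Lemma~\ref{finite}, we may apply Lemma~\ref{pigeon} to the map
$g\mapsto H\varphi(g)H$. We obtain $g$ such that, with $x=\varphi(g)$,
\[
tx=\varphi(tg)\in HxH.
\]
Write $tx=hxh'$ with $h,h'\in H$. Then
\[
th^{-1}=h^{-1}t=xh'x^{-1}\in xHx^{-1}.
\]
By Lemma~\ref{extract}, $t$ lies in $xHx^{-1}$. But $t$ is a nontrivial
$2$-element and $xHx^{-1}$ has no involutions. This contradiction proves
Theorem~\ref{main}. \qed

\section{The case of infinite rank}

Parts (1) and (2) of Fact~\ref{facts} hold in every $\omega$-stable group
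\cite[Chapter 7]{Ma}. Part (3) was used only in the first paragraph of the proof
of Lemma~\ref{minimal}, and it can be replaced there by the next lemma. The
argument is the familiar dihedral one, as in \cite{BP}.

\begin{lemma}\label{sylow}
Let $G$ be an $\omega$-stable group, and let $S$ be maximal among its finite
$2$-subgroups. Then every finite $2$-subgroup of $G$ can be conjugated into $S$.
\end{lemma}

\begin{proof}
We first show that if $i,j$ are involutions in any $\omega$-stable group, then
$i$ and some conjugate of $j$ generate a finite $2$-group. The elements of
$Z(C(ij))$ inverted by $i$ form a definable abelian group $A$ containing $ij$. By
the chain condition there is a power $n$ of $2$ such that every $n$th power in
$A$ is a $2n$th power in $A$. So $ij=sr^2$ with $r,s\in A$ and $s^n=1$. Then
$rjr^{-1}=is$, and $\gen{i,is}$ is a finite $2$-group.

Now suppose the lemma fails. Among the finite $2$-subgroups which cannot be
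conjugated into $S$, choose $P$ with $D=P\cap S$ of largest order. Then $D<P$,
and $D<S$ by the maximality of $S$. Take $S_1\le S$ and $P_1\le P$ containing $D$
with index $2$. The first paragraph, applied in $N(D)/D$, gives $y\in N(D)$ such
that $R=\gen{S_1,P_1^y}$ is a finite $2$-group. Since $|R\cap S|>|D|$, we have
$R^z\le S$ for some $z$. But then $P^{yz}\cap S$ contains $P_1^{yz}$, whose order
exceeds $|D|$. This contradicts the choice of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Let $G$ be a counterexample. By Lemma~\ref{sylow}, its finite $2$-subgroups have
bounded order. Replace $G$ by a minimal definable connected subgroup containing
an involution, and let $S$ be a finite $2$-subgroup of largest order in this
group. By Lemma~\ref{sylow} again, $S$ is as required in $(\dagger)$. The rest of
\S\S2--5 uses only parts (1) and (2) of Fact~\ref{facts}, and applies unchanged.
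\end{proof}

\section{Centralizers}

We return to finite rank. The following is deduced from Theorem~\ref{main} in
\cite[\S6]{BBC}, and we follow that deduction closely.

\begin{theorem}\label{centralizer}
If $i$ is an involution in a connected group $G$ of finite Morley rank, then
$C(i)$ has infinite Sylow $2$-subgroups.
\end{theorem}

Two further results are needed, for this theorem only. Recall that a $2$-torus is
a divisible abelian $2$-group. If $T\le G$ is a $2$-torus, then the conjugates of
$C^\circ(T)$ cover a generic subset of $G$ \cite{Ch}. If $G$ has no nontrivial
$2$-torus, then each Sylow $2$-subgroup has a normal subgroup of finite index
which is definable, nilpotent and of bounded exponent \cite{BP}.

\begin{proof}
Suppose not. By Theorem~\ref{main}, $H=C^\circ(i)$ has no involutions, so $i$ is
the only involution of $\gen{i}\times H$. If $iH$ meets $(iH)^g$, then
Lemma~\ref{extract} gives $i\in(\gen{i}\times H)^g$, so $g\in C(i)$. The
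conjugates of $iH$ are thus pairwise disjoint and indexed by the cosets of
$C(i)$. Their union has rank $\rk G-\rk C(i)+\rk H=\rk G$.

If $G$ has a nontrivial $2$-torus, it follows that $iH$ meets $C(T)$ for some
such torus $T$. Lemma~\ref{extract} then gives $i\in C(T)$, a contradiction.

So a Sylow $2$-subgroup containing $i$ has a normal subgroup $U$ of finite index
which is definable, nilpotent and of bounded exponent. By Theorem~\ref{main}, $U$
is infinite. An infinite nilpotent group of finite Morley rank has infinite
center \cite[Chapter 6]{BN}, so $V=\{v\in Z(U):v^2=1\}$ is infinite. The
endomorphism $v\mapsto vv^i$ of $V$ has both its kernel and its image in
$C_V(i)$. Hence $C_V(i)$ is infinite, again a contradiction.
\end{proof}

\section{Afterword: the polar decomposition}

For an involution $t$, put $g^*=tg^{-1}t$, so that $g^*g=[t,g]$. When this
element has trivial $2$-part, the formula $g=\varphi(g)\,r(g^*g)$ is a polar
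decomposition. The second factor is a square root of $g^*g$, and the first is
``unitary'', that is, it lies in $C(t)$. On this part of $G$ the map $\varphi$ is
$\zeta_1$. If this part is generic, one concludes as in \cite{BBC} that
$C(t)=H$.

In general the first factor $x$ is only nearly unitary, in that $x^*x$ is a
$2$-element. The Sylow theorem shows that little is lost, since such elements
fill only finitely many double cosets of $H$. As $\varphi(cg)=c\varphi(g)$ for
all $c\in C(t)$, the double coset $HxH$ with generic preimage is fixed by $C(t)$.
This gives
\[
C(t)=H\cdot\bigl(C(t)\cap xHx^{-1}\bigr).
\]
The equation is weaker than $C(t)=H$, but when $H$ has no involutions it still
forces $C(t)/H$ to have odd order. That is why one argument covers both cases of
the original proof.

\end{document}
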